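\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Ga{\mathbb{G}_a}
\newcommand\cO{\mathcal{O}}
\newcommand\fM{\mathfrak{M}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\Lie{\operatorname{Lie}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Parametrizing stable log maps]{On the parametrization of genus zero stable log maps to wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
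We give a short proof of the theorem of Chen and Zhu that the spaces of genus zero stable log maps to a wonderful compactification with colors of type (b) are irreducible and unirational. The proof writes down a general map by partial fractions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The ground field, written $\CC$, is any algebraically closed field of characteristic zero.

\subsection{Stable log maps}

Let $X$ be a projective log smooth variety. A log morphism from a marked log curve to $X$ is a \emph{stable log map} if it becomes an ordinary stable map once the log structures are forgotten. Its discrete data $\Gamma=(g,n,\beta,\{c_i\}_{i=1}^n)$ record the genus, the number of markings, the curve class, and the contact order with the boundary at each marking. These data are locally constant in families. By \cite{AC,Chen,GS}, the minimal stable log maps with data $\Gamma$ form a Deligne--Mumford stack $\fM_\Gamma(X)$, which carries a log structure of its own.

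\subsection{Main result}

Our purpose is to give an elementary proof of the following theorem of Chen and Zhu \cite[Theorem 1.1 and Remark 1.3]{CZ}.

\begin{thm}\label{thm:main}
Let $H$ be a sober spherical subgroup of a semisimple group $G$, and let $X$ be the wonderful compactification of $G/H$ with the log structure of its boundary. Fix $\Gamma=(0,n,\beta,\{c_i\}_{i=1}^n)$ with $\fM_\Gamma(X)\neq\emptyset$. Suppose that all colors of $X$ are of type (b), or more generally that all colors $D$ with $\beta\cdot D\neq0$ are. Then $\fM_\Gamma(X)$ is irreducible, and its coarse moduli space is irreducible and unirational.
\end{thm}

Both assertions come from Proposition \ref{prop:family}, which constructs a dominant family of maps over an open subset of an affine space.

\begin{remark}
The only earlier proof we know of is the one in \cite{CZ}. It extends the method of Kim and Pandharipande \cite{KP} for flag varieties, a case in which irreducibility is also due to Thomsen \cite{Thomsen}. A general map is degenerated by a torus action to a comb in the closed orbit. One then proves that such combs have unique logarithmic liftings, identifies the fixed locus and removes the monodromy of its log structure, and analyzes an equivariant resolution of the open Bia{\l}ynicki-Birula cell by means of Artin fans.

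None of these steps is needed below. We keep from \cite{KP,CZ} only the standard reduction to maps from $\PP^1$ in general position, which we prove in Lemma \ref{lem:dense}.
\end{remark}

\begin{remark}
Describing rational curves by poles and principal parts is an idea of Gravesen \cite{Gravesen}. Boyer, Hurtubise and Milgram \cite{BHM} developed it, for topological purposes, on smooth varieties where a solvable group has a free open orbit. These include many spherical varieties. Here $X$ may be singular, and we do not need such a group. We use principal parts only for a unipotent group, and treat the remaining torus by the product formula familiar from toric targets \cite{CS,RW}. A similar separation of the torus from the unipotent radical appears in the arithmetic work \cite{TTT}. What lets us combine the two is the coordinate system of Lemma \ref{lem:chart}.
\end{remark}

\begin{remark}
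Colors of the other two types are left open in \cite[Remark 1.3]{CZ}. Section \ref{ss:other}, which is not needed for Theorem \ref{thm:main}, shows that colors of type (a) may be allowed and that colors of type (a$'$) may not.
\end{remark}

\subsection{Organization of the paper}

The open Borel orbit of $X$ is the product $N\times A$ of a unipotent group and a torus. Thus a general map from $\PP^1$ is a pair $(u,a)$ of rational maps to $N$ and to $A$. In Section \ref{sec:target} we find coordinates along a color in which the projection to $A$ is a monomial. In these coordinates, the transversal germs of curves with a prescribed $A$-component depend on free parameters.

In Section \ref{sec:maps} we first write down $a$ from its zeros and poles. We then choose a germ wherever the curve is to cross a color, and recover $u$ from these germs by partial fractions. The choices are subject to no equations, and the theorem follows in Section \ref{sec:conclusion}.

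\subsection{Notations}

Log structures are fine and saturated \cite{Kato}. We use the same letter for a log scheme and its underlying scheme, and $T_X$ is the log tangent bundle. We fix a Borel subgroup $B\subset G$. The wonderful compactification $X$ is the projective toroidal embedding of $G/H$ with a single closed orbit. It is normal but need not be smooth. Its \emph{colors} are the $B$-stable prime divisors that are not $G$-stable.

A cocharacter $c$ of a torus is viewed as a map $z\mapsto c(z)$ from $\Gm$. We write $R[[s]]$ and $R((s))$ for power series and Laurent series over a ring $R$.

\section{Coordinates on the target}\label{sec:target}

\subsection{The complement of the colors}\label{ss:local}

Let $X_0\subset X$ be the complement of all the colors, $P\supset B$ its stabilizer, and $N$ the unipotent radical of $P$. We use the local structure theorem in the following form.

\begin{thm}[{\cite{BLV}, \cite[Theorem 29.1]{Timashev}}]\label{thm:local}
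There are a Levi subgroup $L\subset P$ and a closed $L$-stable subvariety $Z\subset X_0$ such that the action map $N\times Z\to X_0$ is an isomorphism. The group $L$ acts on $Z$ through a quotient torus $A$, for which $Z$ is an affine toric variety. Each $G$-orbit of $X$ meets $Z$ in exactly one $A$-orbit.
\end{thm}

Fix a maximal torus $T$ of $L\cap B$, and identify the open orbit of $Z$ with $A$. The open $B$-orbit is then $\Omega=X_0\cap G/H=N\times A$, with projections
\[
\nu:\Omega\to N,\qquad \pi:\Omega\to A.
\]
The map $\pi$ is $N$-invariant and $T$-equivariant.

The translates of $X_0$ cover $X$. Since a color $D$ is linearly equivalent to its translates, it is therefore Cartier, and $\beta\cdot D$ is defined.

The log structure of $X_0$ is pulled back from the toric variety $Z$. Hence a contact order is a cocharacter $c$ of $A$ lying in the cone of $Z$. Explicitly, let $f$ be a germ of a curve in $X_0$, with parameter $s$ and generic point in $\Omega$. It has contact order $c$ at $s=0$ if and only if $c(s)^{-1}\pi(f(s))$ is regular there as a map to $A$.

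\subsection{Type (b) condition}\label{ss:b}

Let $D$ be a color. Choose a simple root $\alpha$ whose minimal parabolic subgroup $P_\alpha$ does not preserve $D$. Then $P_\alpha\Omega$ is a single $P_\alpha$-orbit, and it meets $D$ in a $B$-orbit $D^\circ$ which is open in $D$.

If $K\subset P_\alpha$ is the stabilizer of a point of $P_\alpha\Omega$, the $B$-orbits in $P_\alpha\Omega$ correspond to the $K$-orbits in $P_\alpha/B\cong\PP^1$. Luna's three types are the three possibilities for the image of $K$ in $\mathrm{PGL}_2$:
\begin{itemize}
\item[(a)] a maximal torus;
\item[(a$'$)] the normalizer of a maximal torus;
\item[(b)] a subgroup of a Borel subgroup containing its unipotent radical.
\end{itemize}
See \cite[Section 2]{Knop}. For the equivalent formulation by spherical roots, which is the one used in \cite{CZ}, see \cite[Section 1.4]{Luna} and \cite[Section 30.10]{Timashev}.

The next lemma is a coordinate form of Luna's relation between a color of type (b) and the coroot $\alpha^\vee$.

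\begin{lemma}\label{lem:chart}
Let $D$ be a color of type (b). There are a cocharacter $\rho$ of $A$ and an open embedding $\psi:\AA^1\times\AA^m\times A\to G/H$ which maps $\{z=0\}$ onto $D^\circ$ and satisfies
\begin{equation}\label{equ:chart}
\psi(z,y,a)\in\Omega,\qquad \pi(\psi(z,y,a))=\rho(z)\,a\qquad\text{for }z\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon_+(z)$, $\varepsilon_-(z)$ and $r$ be the images of
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
under the homomorphism $\mathrm{SL}_2\to P_\alpha$ attached to $\alpha$, and put $U_\pm=\varepsilon_\pm(\Ga)$. As $P_\alpha\not\subset P$, we have $U_+\subset N$.

In type (b) the $K$-orbits on $\PP^1$ are a point and its complement. So $P_\alpha\Omega=\Omega\sqcup D^\circ$, and $K\subset B$ if we take $K$ to be the stabilizer of a point of $D^\circ$. This gives an equivariant morphism
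\[
w:P_\alpha\Omega=P_\alpha/K\longrightarrow P_\alpha/B=\PP^1
\]
with $w^{-1}(\infty)=D^\circ$ and $w^{-1}(\AA^1)=\Omega$. Put $F=w^{-1}(0)=rD^\circ$. Since $U_+$ acts on $\AA^1$ by translations, $(z,q)\mapsto\varepsilon_+(z)q$ is an isomorphism $\AA^1\times F\to\Omega$. In particular
\[
F\cong U_+\backslash\Omega=(U_+\backslash N)\times A\cong\AA^m\times A,
\]
where the last coordinate is $\pi|_F$.

Define $\psi(z,q)=r\,\varepsilon_+(z)\,q$. This is an isomorphism of $\AA^1\times F$ onto $r\Omega$, and it maps $\{0\}\times F$ onto $r^2D^\circ=D^\circ$. For $z\ne0$, multiplying matrices gives
\[
r\,\varepsilon_+(z)=\varepsilon_+(-1/z)\;\alpha^\vee(1/z)\;\varepsilon_-(1/z).
\]
The group $U_-$ fixes $0\in\PP^1$, so it preserves $F$. Moreover $\pi$ is constant on the $U_-$-orbits in $F$, because every morphism from $\AA^1$ to a torus is constant. The other two factors lie in $N$ and in $T$. Hence (\ref{equ:chart}) holds with $\rho$ the image of $-\alpha^\vee$ under $T\to A$.
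\end{proof}

\section{Parametrization of stable log maps}\label{sec:maps}

In this section we assume the hypotheses of Theorem \ref{thm:main}, and write $\fM=\fM_\Gamma(X)$.

\subsection{Transversal maps}

Let $\fM^\circ\subset\fM$ be the open substack where the log structure is trivial. Its points are the stable maps $f:(\PP^1,p_1,\dots,p_n)\to X$ with data $\Gamma$ that send all unmarked points into $G/H$. A family of such maps over a smooth variety defines a morphism to $\fM^\circ$, since pulling back functions makes it a log map for the divisorial log structure of the markings.

\begin{definition}\label{def:transversal}
A $\CC$-point $f$ of $\fM^\circ$ is \emph{transversal} if $f(p_i)\in X_0$ for all $i$, and $f$ meets each color $D$ only at points of $D^\circ$, and transversally.
\end{definition}

\begin{lemma}\label{lem:dense}
The stack $\fM$ is reduced, and the transversal maps are dense in it.
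\end{lemma}

\begin{proof}
The action map $\Lie(G)\otimes\cO_X\to T_X$ is surjective on $X_0=N\times Z$, where $\Lie(N)$ and $\Lie(T)$ already generate. By translation it is surjective everywhere. Hence $H^1(C,f^*T_X)=0$ for every map $f$ from a nodal curve $C$ of genus zero. The obstructions to extending $f$ along a deformation of the log curve lie in this group; see \cite[Proposition 3.9]{Kato} and \cite[Section 5]{GS}. So $\fM$ is log smooth over the log smooth stack of prestable curves, and thus over $\CC$. By \cite[Theorem 3.5]{Kato} it is locally smooth over a toric variety, with the induced log structure. Therefore $\fM$ is reduced and $\fM^\circ$ is dense.

Now let $f\in\fM^\circ(\CC)$, and let $g\in G$ be general. Every $G$-orbit meets $X_0$, so $gf(p_i)\in X_0$. Apply Kleiman's theorem \cite{Kleiman} to the map $\PP^1\setminus\{p_1,\dots,p_n\}\to G/H$. For each color $D$, its translate by $g$ misses $(D\setminus D^\circ)\cap G/H$, which has codimension at least two, and is transversal to $D^\circ$. Thus $gf$ is transversal. As $G$ is connected, $f$ is a limit of such translates.
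\end{proof}

In particular, transversal maps exist. Each of them meets a color $D$ at exactly $\beta\cdot D$ points of $\PP^1$. These points are different for different colors, because the $D^\circ$ are distinct $B$-orbits. Let
\[
D_1,\dots,D_k
\]
be a list in which each color $D$ occurs $\beta\cdot D$ times. All $D_j$ are of type (b), so Lemma \ref{lem:chart} provides $\psi_j$ and $\rho_j$ for each of them.

\subsection{Poles and principal parts}

Let $f$ be a transversal map. Label the points of $f^{-1}(X\setminus X_0)$ as $x_1,\dots,x_k$, with $f(x_j)\in D_j^\circ$. Choose a coordinate $t$ on $\PP^1$ for which all $p_i$ and $x_j$ are finite, and put $s_j=t-x_j$. Write
\[
u=\nu\circ f,\qquad a=\pi\circ f,\qquad (u_\infty,a_\infty)=f(\infty)\in N\times A.
\]
Since $X_0=N\times Z$, the map $u$ is regular away from the $x_j$.

\begin{lemma}\label{lem:shape}
We have $\sum_ic_i+\sum_j\rho_j=0$ and
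\begin{equation}\label{equ:a}
a=a_\infty\prod_{i=1}^n c_i(t-p_i)\prod_{j=1}^k\rho_j(t-x_j).
\end{equation}
The formal germ of $f$ at $x_j$ is
\begin{equation}\label{equ:germ}
\gamma_j=\psi_j\bigl(z_j,\;y_j,\;\rho_j(z_j)^{-1}a\bigr)
\end{equation}
for some $y_j\in\CC[[s_j]]^m$ and some $z_j=z_{j1}s_j+z_{j2}s_j^2+\cdots$ with $z_{j1}\ne0$.
\end{lemma}

\begin{proof}
Write the germ at $x_j$ as $\psi_j(z_j,y_j,a_j)$. By transversality $z_j$ has a simple zero, and (\ref{equ:chart}) gives $a=\rho_j(z_j)a_j$. This proves (\ref{equ:germ}), and shows that $\rho_j(s_j)^{-1}a$ is regular at $x_j$ as a map to $A$. The same holds for $c_i(t-p_i)^{-1}a$ at $p_i$, by Section \ref{ss:local}. So $a$ divided by the two products in (\ref{equ:a}) is a morphism $\AA^1\to A$, hence a constant. Regularity of $a$ at $\infty$ forces $\sum c_i+\sum\rho_j=0$, and the constant is then $a_\infty$.
\end{proof}

The germs $\gamma_j$ and the value $u_\infty$ determine $u$, by the following version of partial fractions for a unipotent group.

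\begin{lemma}\label{lem:fractions}
Let $R$ be a $\CC$-algebra, let $x_1,\dots,x_k\in R$ have invertible pairwise differences, and put $s_j=t-x_j$ and $\Lambda=R[1/s_1,\dots,1/s_k]$. Given $u_\infty\in N(R)$ and $u_j\in N\bigl(R((s_j))\bigr)$, there is a unique $u\in N(\Lambda)$ with
\[
u(\infty)=u_\infty,\qquad u\in N\bigl(R[[s_j]]\bigr)\,u_j\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
We prove this for every unipotent group $N$, by induction on its dimension. For $\Ga$, the solution is $u_\infty$ plus the sum of the polar parts of the $u_j$. In general, choose a central subgroup $N_1\cong\Ga$. The projection $N\to N/N_1$ has a section as a map of varieties, so it is surjective on points with values in any $\CC$-algebra. Lift the unique solution for $N/N_1$ to $u'\in N(\Lambda)$. Then
\[
u'(\infty)=u_\infty e_\infty,\qquad u'\in N\bigl(R[[s_j]]\bigr)\,u_je_j
\]
for some $e_\infty\in N_1(R)$ and $e_j\in N_1\bigl(R((s_j))\bigr)$. Any solution for $N$ has the form $u'e^{-1}$ with $e\in N_1(\Lambda)$. Since $N_1$ is central, $u'e^{-1}$ is a solution exactly when $e$ solves the problem for $N_1$ with data $e_\infty,e_j$. There is exactly one such $e$.
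\end{proof}

\subsection{Construction of the family}

We now read the same formulas as a definition.

\begin{proposition}\label{prop:family}
There are an open subset $W$ of an affine space and a morphism $W\to\fM^\circ$ whose image contains every transversal map.
\end{proposition}

\begin{proof}
Regard the following as independent indeterminates: the $p_i$, the $x_j$, the coordinates of $u_\infty$ in the affine space $N$, the coordinates of $a_\infty$ in the torus $A$, and all coefficients of power series $y_j$ and $z_j=z_{j1}s_j+z_{j2}s_j^2+\cdots$ as in Lemma \ref{lem:shape}. Let $R$ be the polynomial ring in these indeterminates, localized by inverting the coordinates of $a_\infty$, the $z_{j1}$, and the pairwise differences of $p_1,\dots,p_n,x_1,\dots,x_k$.

Define $a$ by (\ref{equ:a}). Since a transversal map exists, we have $\sum c_i+\sum\rho_j=0$. So $a$ is a morphism to $A$ from the complement of the sections $p_i$ and $x_j$ in $\PP^1_R$. As $z_j/s_j$ is a unit, $\rho_j(z_j)^{-1}a$ lies in $A(R[[s_j]])$. Thus (\ref{equ:germ}) defines an $R[[s_j]]$-point $\gamma_j$ of $G/H$. By (\ref{equ:chart}), over $R((s_j))$ it is a point of $\Omega$ with $\pi(\gamma_j)=a$. Let $u$ be given by Lemma \ref{lem:fractions} for $u_\infty$ and $u_j=\nu(\gamma_j)$, and put $f=(u,a)$. Then over $R((s_j))$ we have
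\begin{equation}\label{equ:glue}
f=v_j\cdot\gamma_j\qquad\text{for some }v_j\in N\bigl(R[[s_j]]\bigr).
\end{equation}

The coordinates of $u$ are polynomials in the $1/s_j$, so they involve only finitely many indeterminates. Keep these, together with $p_i$, $x_j$, $u_\infty$, $a_\infty$ and $z_{j1}$, and set all the others equal to zero. This does not change $f$, it preserves (\ref{equ:glue}), and it replaces $R$ by the coordinate ring of an open subset $W$ of an affine space.

We claim that $f$ extends to a morphism $\PP^1\times W\to X$. Away from the sections $x_j$ it is a morphism to $N\times Z$, because each $c_i$ lies in the cone of $Z$. Let $\cO$ be the local ring of $\PP^1\times W$ at a closed point of the section $x_j$. By (\ref{equ:glue}), $f$ extends to a morphism from $\spec\widehat\cO$ to an affine open subset $V\subset G/H$. The functions on $V$ therefore pull back into $\widehat\cO\cap\operatorname{Frac}(\cO)$, which equals $\cO$ by faithful flatness. This proves the claim. It also shows that $f$ sends the complement of the sections $p_i$ into $G/H$.

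By Lemma \ref{lem:shape}, a transversal map $f'$ assigns values to all the indeterminates, and so gives a homomorphism $R\to\CC$. This takes $a$ to $\pi\circ f'$, and $\gamma_j$ to the germ of $f'$ at $x_j$. By the uniqueness in Lemma \ref{lem:fractions}, it takes $u$ to $\nu\circ f'$. Since $u$ and $a$ involve only the indeterminates that were kept, $f'$ is the fiber of $f$ over a point of $W$.

Finally, $W$ is connected and some fiber of $f$ has class $\beta$. So all fibers have class $\beta$, and all are stable, since stability of a map from $\PP^1$ depends only on $n$ and $\beta$. Their contact orders are the $c_i$, by (\ref{equ:a}). Hence $f$ defines the required morphism $W\to\fM^\circ$.
\end{proof}

\section{Irreducibility and unirationality}\label{sec:conclusion}

\subsection{Proof of the main result}

By Lemma \ref{lem:dense}, the morphism $W\to\fM_\Gamma(X)$ of Proposition \ref{prop:family} has dense image, and its target is reduced. Since $W$ is irreducible and rational, $\fM_\Gamma(X)$ is irreducible, and its coarse moduli space is integral and dominated by a rational variety. This proves Theorem \ref{thm:main}. \qed

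\subsection{Colors of the other types}\label{ss:other}

\begin{proposition}\label{prop:a}
The conclusion of Theorem \ref{thm:main} still holds if every color $D$ with $\beta\cdot D\ne0$ is of type (a) or (b).
\end{proposition}

\begin{proof}
The type of a color $D$ entered Section \ref{sec:maps} only through Lemma \ref{lem:chart}. We used two properties of the morphism $\psi$: it satisfies (\ref{equ:chart}), and a germ transversal to $D$ at a point of $D^\circ$ lifts along $\psi$ to a germ on which $z$ has a simple zero. It suffices to find such a morphism, for some value of $m$, when $D$ is of type (a).

Keep the notation $\varepsilon_\pm$ and $U_+$. In type (a) there is a $P_\alpha$-equivariant morphism $(w,w')$ from $P_\alpha\Omega$ to the complement of the diagonal in $\PP^1\times\PP^1$, with $D^\circ=\{w=\infty\}$ and $\Omega=\{w,w'\ne\infty\}$. Let $E$ be the fiber over $(\infty,0)$. For $q\in E$, the point $\varepsilon_+(y_0)\varepsilon_-(z)q$ lies over $(y_0+1/z,\,y_0)$. So the coordinates $(z,y_0,q)$ identify $\Omega\cup D^\circ$ with $\AA^2\times E$, and $D^\circ$ with $\{z=0\}$. In particular $E$ is integral, and
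\[
\Gm\times E\cong U_+\backslash\Omega=(U_+\backslash N)\times A.
\]
The function $z$ is a unit on $\Omega$. Thus $z=\chi\circ\pi$, where $\chi$ is a constant multiple of a character of $A$. Setting $z=1$ identifies $E$ with $(U_+\backslash N)\times A'$, where $A'=\chi^{-1}(1)$.

Every unit on $\Gm\times E$ is a power of $z$ times a unit on $E$. Hence $\pi(z,q)=\rho(z)\pi(1,q)$ for a cocharacter $\rho$, and applying $\chi$ shows that $\chi(\rho(z)a)=z\chi(a)$ for all $a\in A$. Let $y$ consist of $y_0$ and the coordinates of $U_+\backslash N$. We have obtained coordinates $(z,y,a')\in\AA^1\times\AA^{\dim N}\times A'$ on $\Omega\cup D^\circ$, in which $\pi=\rho(z)a'$. Now put
\[
\psi(z,y,a)=\bigl(z\chi(a),\;y,\;\rho(\chi(a))^{-1}a\bigr),\qquad a\in A.
\]
This satisfies (\ref{equ:chart}). Germs lift as required, because $\psi$ is the identity on the locus $a\in A'$.
\end{proof}

\begin{remark}
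Irreducibility can fail in type (a$'$). Let $X$ be $\PP^2$ with a smooth conic $Q$ as boundary, the wonderful compactification of $\mathrm{SL}_2$ modulo the normalizer of a maximal torus. Consider maps of degree two with two markings, each of contact order two. By the first paragraph of the proof of Lemma \ref{lem:dense}, $\fM^\circ$ is smooth of pure dimension $\deg f^*T_X+\dim X+n-3=3$. The smooth conics bitangent to $Q$ form a non-empty open subset of it. The double covers of tangent lines to $Q$, unramified over the point of tangency and marked at its two preimages, form a three-dimensional family disjoint from this open subset. So $\fM_\Gamma(X)$ is reducible.
\end{remark}

\end{document}
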